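\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\M}{\mathrm M}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\Sha}{\mathrm{III}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\cS}{\mathcal S}
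\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}

\begin{document}
\title[Endomorphism algebras of geometrically split abelian varieties]{Endomorphism algebras of geometrically split abelian varieties of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a number field $k$ and an imaginary quadratic field $M$, we determine the dimensions of the abelian varieties over $k$ that are geometrically isogenous to a power of an elliptic curve with CM by $M$. They form a semigroup whose generators are given by a formula in the class group of $M$, times an effectively computable factor equal to $1$, $2$ or $4$. This classifies the geometric endomorphism algebras of geometrically split abelian varieties in every dimension and over every number field. For surfaces over $\Q$, the case studied by Fit\'e and Guitart, we obtain a criterion in terms of Legendre symbols. It shows that the discriminants $-312$ and $-760$ must be added to their list, so that there are $94$ algebras.
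\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $k$ and an integer $g\geq1$. A conjecture attributed to Coleman \cite{BFGR06} predicts that only finitely many $\Q$-algebras arise as $\End(A_\Qbar)$ for an abelian variety $A/k$ of dimension $g$. We determine these algebras when $A$ is \emph{geometrically split}, meaning that $A_\Qbar$ is isogenous to a product of elliptic curves. The factors without complex multiplication (CM) cause no difficulty. The problem is to find, for each imaginary quadratic field $M$, the additive semigroup
\[
\cS(k,M)=\{g\geq 1: \text{there is $A/k$ with } A_\Qbar\sim E^g\},
\]
where $E/\Qbar$ is an elliptic curve with CM by $M$. For $k=\Q$ this is \cite[Question 1.2(A)]{FG18}, and the following necessary conditions are known.

\begin{theorem}[{\cite[Theorem 1.4]{FG18}}]\label{thm:FG18}
If $g\in\cS(\Q,M)$, then $g$ kills the class group of $M$. If $g$ is prime, the class group is trivial or cyclic of order $g$, except that $(\Z/2)^2$ is also allowed when $g=2$.
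\end{theorem}

Finiteness for $g=2$ goes back to Shafarevich \cite{Sha96}. The main theorem of Fit\'e and Guitart in \cite{FG20} states that $2\in\cS(\Q,M)$ for exactly $18$ of the $24$ fields with class group $(\Z/2)^2$. Polarized versions of the problem are studied in \cite{FFG} and \cite{Nar}. In higher dimension, Nakamura \cite{Nak01,Nak04} analysed the restrictions of scalars of CM elliptic curves from the Hilbert class field. Yang \cite{Yan04} proved that the class number divides $\dim A$ when $A$ and an action on it of a field of degree $2\dim A$ are both defined over $M$.

To state our results, let $D$, $\Cl$, $h$ and $H$ be the discriminant, class group, class number and Hilbert class field of $M$. Put
\[
C=C_k=\Gal(kH/kM)\subseteq\Cl,\qquad C=C^{\odd}\times C^{(2)},
\]
where $C^{(2)}$ is the $2$-primary part. Thus $C=\Cl$ when $k=\Q$. For a finite abelian group $X$ with invariant factors $d_i=d_i(X)$, ordered so that $d_{i+1}\mid d_i$ and padded with $1$'s, set
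\[
s_n(X)=\prod_{i\geq1}\gcd(n,d_{2i}),\qquad f_n(X)=\frac{|X|}{s_n(X)}.
\]
Let $\Pi_n\subseteq\Cl$ be generated by the ramified primes that divide $n$. For $n$ odd and $N\geq2$ a power of $2$, let $C_{n,N}$ be the image of $C^{(2)}$ in $\Cl/\Pi_n$ if $N=2$, and in $\Cl/\Pi_{2n}$ if $N\geq4$. Define the powers of two
\[
b_{n,N}=\varphi(N)f_N(C_{n,N}),\qquad b_n=\min_N b_{n,N}.
\]

\begin{theorem}\label{thm:main}
For every number field $k$ and every imaginary quadratic field $M$, the semigroup $\cS(k,M)$ is generated by the integers
\[
g_n=\varphi(n)\,f_n(C^{\odd})\,m_n,\qquad n\mid d_2(C^{\odd}),
\]
where $m_n\in\{b_n,2b_n,4b_n\}$ is effectively computable from $k$, $M$ and $n$. The quotient $m_n/b_n$ divides $2[kM:k]$, and it divides $[kM:k]$ if $n$ is prime to $D$.
\end{theorem}

The integer $m_n$ is defined in \S\ref{ss:crep}, and the procedure that computes it is in Proposition~\ref{prop:effective}. We do not have a closed formula for $m_n/b_n$ in all cases. The theorem gives one if $M\subseteq k$ and $\gcd(n,D)=1$. Over $\Q$ we prove the following.

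\begin{theorem}\label{thm:Q}
Let $k=\Q$.
\begin{enumerate}[i)]
\item Each $m_n$ divides $|\Cl^{(2)}|$. If $\Cl^{(2)}$ is cyclic, then $m_1=|\Cl^{(2)}|$.
\item Suppose that $\Cl^{(2)}\simeq(\Z/2)^2$. Then $m_1=4$ if
\begin{equation}\label{eq:bad}
D=dpq\quad\text{with primes } p\equiv q\equiv1 \pmod 4\quad\text{and}\quad\Bigl(\frac dp\Bigr)=1,
\end{equation}
and $m_1=2$ otherwise.
\end{enumerate}
\end{theorem}

In particular, an odd $g$ lies in $\cS(\Q,M)$ if and only if $h$ is odd and $g$ is a sum of numbers $\varphi(n)h/s_n(\Cl)$ with $n\mid d_2(\Cl)$. The semigroup need not consist of the multiples of one integer. For example, $\Q(\sqrt{-4027})$ has class group $(\Z/3)^2$, and the possible dimensions are $6,9,12,15,\dots$.

\begin{corollary}\label{cor:algebras}
The geometric endomorphism algebras of the geometrically split abelian varieties of dimension $g$ over $k$ are exactly the algebras
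\[
\prod_i\M_{a_i}(\Q)\times\prod_j\M_{e_j}(M_j),\qquad \sum_i a_i+\sum_j e_j=g,
\]
where the $M_j$ are distinct imaginary quadratic fields and $e_j\in\cS(k,M_j)$. Every $M_j$ has class number at most $[k:\Q]g^2$, and the list is effectively computable.
\end{corollary}

\begin{corollary}\label{cor:surfaces}
Let $M$ have class group $(\Z/2)^2$. Then $2\in\cS(\Q,M)$ if and only if $D\notin\{-195,-340,-555,-715\}$. For these four discriminants, $\cS(\Q,M)$ consists of the multiples of $4$. Over $\Q$, the list in Corollary~\ref{cor:algebras} has $94$ members for $g=2$ and $627$ members for $g=3$.
\end{corollary}

This disagrees with \cite[Theorem 1.2 and Corollary 1.3]{FG20}, where $-312$ and $-760$ are excluded and the count is $92$. Remark~\ref{rem:error} locates the cause. Our proofs use no result of \cite{FG20}.

Section~\ref{sec:crep} restates the problem in terms of the $c$-representations of \cite{FG20} and splits it into an odd part and a $2$-primary part. In Section~\ref{sec:obs} we show that these representations are invariant under many twists by class group characters. The operators that realize the twists commute up to roots of unity, and this yields both $\varphi(n)$ and $f_n$. Section~\ref{sec:con} constructs representations from Heisenberg groups. The $2$-primary obstructions only apply after an extension of odd degree, and Section~\ref{sec:descent} shows that nothing is lost in such an extension. The results above are deduced in Section~\ref{sec:proofs}.

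\subsection*{Notations and terminology}
Number fields lie in $\Qbar\subset\mathbb C$, and $\iota$ is complex conjugation. Homomorphisms of abelian varieties are tensored with $\Q$. We write $\fp_p$ for the prime of $M$ above a prime $p\mid D$, and $p^*=(-1)^{(p-1)/2}p$ for odd $p$. The centre of a group $Y$ is $\Cent(Y)$, the dihedral group of order $8$ is $\mathrm D_4$, and $[k':k]_2$ is the $2$-part of $[k':k]$. The maximal $2$-extension of $M$ in $H$ is $H_2$. We often use that $s_n(X')\mid s_n(X)$ and $f_n(X')\mid f_n(X)$ when $X'$ is a subquotient of $X$.

\section{$c$-representations and embedding problems}\label{sec:crep}

If $h=1$, then $E$ can be defined over $\Q$ and the theorems hold with $m_1=1$. We assume from now on that $h>1$, so that the units of $M$ are $\pm1$.

The letter $K$ denotes a field $\Q(\zeta_n)$ with $n$ odd and $n^2\mid h$. We have
\begin{equation}\label{eq:disjoint}
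M\not\subseteq K(\mu_{2^\infty}).
\end{equation}
Otherwise $|D|\leq8n$, and $n^2\leq h<|D|/2$ gives $n\leq3$. But $h\leq3$ for $|D|\leq24$, and $h=1$ for $|D|\leq 8$. It follows that $K\otimes M$ is a field $KM$, linearly disjoint from $\Q(\mu_{2^\infty})$. When $KM$ serves as a field of coefficients, $G_\Q$ acts on it naturally on $M$ and trivially on $K$.

\subsection{The cocycle of a CM elliptic curve}
Let $E$ be a model of $\mathbb C/\mathcal O_M$ over the real field $\Q(j(E))$, and identify $\End(E_\Qbar)$ with $M$ by its action on differentials. Choose a locally constant system of isogenies $\mu_\sigma\colon{}^\sigma E\to E$, for $\sigma\in G_\Q$, with $\mu_1=\mu_\iota=1$. The cocycle
\[
c(\sigma,\tau)=\mu_{\sigma\tau}\circ{}^\sigma\mu_\tau^{-1}\circ\mu_\sigma^{-1}
\]
defines a class $\gamma\in H^2(G_\Q,M^\times)$. The lattice of integral homomorphisms ${}^\sigma E\to E$ is $\fa_\sigma\mu_\sigma$ for a fractional ideal $\fa_\sigma$. Composing these lattices gives
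\begin{equation}\label{eq:ideals}
(c(\sigma,\tau))=\fa_\sigma\,\sigma(\fa_\tau)\,\fa_{\sigma\tau}^{-1}.
\end{equation}
By the theory of complex multiplication, the homomorphism
\[
\mathrm{art}\colon G_\Q\to\Cl\rtimes\Gal(M/\Q),\qquad\sigma\mapsto([\fa_\sigma],\sigma|_M),
\]
identifies its target with $\Gal(H/\Q)$. On $G_M$ it is the Artin map, up to inversion. Finally,
\begin{equation}\label{eq:brauer}
\text{$c$ has trivial class in } H^2(G_\Q,\Qbar^\times)=\Br(\Q).
\end{equation}
Indeed, if $\omega$ is an invariant differential and $\mu_\sigma^*\omega=\lambda_\sigma\,{}^\sigma\omega$, then $c(\sigma,\tau)=\lambda_{\sigma\tau}/\lambda_\sigma\sigma(\lambda_\tau)$. This argument is Ribet's \cite[\S4]{Rib94}; see also \cite[\S2.2]{FG18}.

Choose an integer $t$ which is divisible by the odd parts of $h$ and of the order of $\gamma$, and is congruent to $1$ modulo their $2$-parts. The primary components $\gamma_2=\gamma^t$ and $\gamma_\odd=\gamma^{1-t}$ come with the pairs $(c^t,\fa^t)$ and $(c^{1-t},\fa^{1-t})$, which again satisfy \eqref{eq:ideals} and \eqref{eq:brauer}. Below, $\xi$ is one of $\gamma,\gamma_2,\gamma_\odd$, and $c$, $\fa$, $\mathrm{art}$ refer to the corresponding pair. For $\xi=\gamma_2$ the map $\mathrm{art}$ cuts out $H_2$.

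\subsection{$c$-representations with coefficients}\label{ss:crep}
A \emph{$\xi$-representation of $G_k$ over $K$} is a nonzero finite dimensional $KM$-vector space $V$ with a locally constant family of $\sigma$-semilinear bijections $\varrho(\sigma)$, for $\sigma\in G_k$, such that
\begin{equation}\label{eq:crep}
\varrho(\sigma)\varrho(\tau)=c(\sigma,\tau)\varrho(\sigma\tau).
\end{equation}
Its \emph{rank} is $\rk V=\dim_{KM}V$. These objects are modules over crossed product algebras. They are therefore semisimple, and they depend only on the class of $c$ with values in $(KM)^\times$. The tensor product of a $\gamma_2$-representation and a $\gamma_\odd$-representation is a $\gamma$-representation. Induction from $G_l$ to $G_k$ multiplies the rank by $[l:k]$, and restricting the coefficients to $\Q$ multiplies it by $\varphi(n)$. We define
\[
m_n=\text{the least rank of a $\gamma_2$-representation of $G_k$ over }\Q(\zeta_n).
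\]

\begin{proposition}\label{prop:dictionary}
$\cS(k,M)$ is the set of ranks of the $\gamma$-representations of $G_k$ over $\Q$.
\end{proposition}

\begin{proof}
Given $A$, take $V=\Hom(E_\Qbar,A_\Qbar)$ and $\varrho(\sigma)f={}^\sigma f\circ\mu_\sigma^{-1}$, as in \cite[\S2.4]{FG20}. Conversely, identify a given $V$ of rank $g$ with $\Hom(E_\Qbar,E_\Qbar^g)$. Define isogenies $\theta_\sigma\colon{}^\sigma E^g\to E^g$ by $\theta_\sigma\circ{}^\sigma f=(\varrho(\sigma)f)\circ\mu_\sigma$. Then \eqref{eq:crep} says that $\theta_\sigma\circ{}^\sigma\theta_\tau=\theta_{\sigma\tau}$. Such a system descends $E^g$ to $k$ up to isogeny \cite[Theorem 8.2]{Rib92}.
\end{proof}

\subsection{Frames}
Let $I$ be the group of fractional ideals of $M$, and put $J=I\rtimes\Gal(M/\Q)$.

\begin{definition}
A \emph{frame} is a group $\Gamma$ with a normal subgroup $M^\times$ and a homomorphism $\nu\colon\Gamma\to J$ with finite kernel $\Gamma_0$, such that $\nu(x)=(x)$ for $x\in M^\times$ and $\Gamma$ acts on $M^\times$ through $\Gal(M/\Q)$. We put $\Gamma^+=\nu^{-1}(I)$.

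Let $l$ be a number field or a completion of one. The frame \emph{covers} $l$ if $(\fa_\sigma,\sigma|_M)\in\nu(\Gamma)$ for all $\sigma\in G_l$. A \emph{solution} over $l$ is a locally constant map $\varrho\colon G_l\to\Gamma$ satisfying \eqref{eq:crep} and $\nu(\varrho(\sigma))=(\fa_\sigma,\sigma|_M)$.
\end{definition}

Every $\xi$-representation $V$ of $G_k$ has a frame, namely the group of operators $x\varrho(\sigma)$ with $x\in M^\times$, where $\nu(x\varrho(\sigma))=(x\fa_\sigma,\sigma|_M)$. To see that $\nu$ is well defined, note that by \eqref{eq:ideals} this formula gives a homomorphism on the extension of $G_k$ by $M^\times$ defined by $c$. The subgroup acting trivially on $V$ is profinite and maps to the torsion free group $I$, so its image is trivial. Conversely, suppose that a frame acts semilinearly on a $KM$-vector space, with $M^\times$ acting by scalars. Then any solution makes this space a $\xi$-representation.

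If $T\subseteq\Gamma_0$ is normal in $\Gamma$, we define solutions \emph{modulo $T$} by replacing $\Gamma$ with $\Gamma/T$. When $-1\in T$, they correspond bijectively to the continuous homomorphisms $G_l\to\Gamma/M^\times T$ lifting $\mathrm{art}$. When $T$ is abelian, the obstruction to lifting a solution modulo $T$ to a solution is the usual class in $H^2(l,T)$. In particular, if $\Gamma$ covers $l$ and $\Gamma_0$ is abelian, solvability is governed by one class in $H^2(l,\Gamma_0)$. We write $\Sha^i$ for the group of everywhere locally trivial classes in $H^i$.

\begin{lemma}\label{lem:frames}
Let $\Gamma$ be a frame covering $l$.
\begin{enumerate}[i)]
\item A continuous homomorphism $\phi\colon G_l\to\Gamma/M^\times$ lifting $\mathrm{art}$ comes from a solution if and only if the $M^\times$-valued cocycle of a set-theoretic lift of $\phi$ to $\Gamma$ is trivial in $\Br(l)$.
\item This holds if $l$ is a nonarchimedean local field and $\phi$ is unramified.
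\item If $l\supseteq M$ is a number field and $\Gamma_0$ is abelian, the obstruction lies in $\Sha^2(l,\Gamma_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Scale the lift so that it has the prescribed image under $\nu$. Its cocycle is then $c$ times the $\{\pm1\}$-valued obstruction cocycle. Now use \eqref{eq:brauer} and the injectivity of $H^2(l,\{\pm1\})\to\Br(l)$.

ii) Lift the image of Frobenius to an element $g$ whose ideal is prime to the residue characteristic. The powers of $g$ give an unramified cocycle with unit values.

iii) The field $l$ has no real place and $\mathrm{art}$ is unramified on $G_l$. At each finite place it has an unramified lift, to which ii) applies.
\end{proof}

We will use the following facts, for which see \cite[I.4]{Mil06} and \cite[IX.1]{NSW08}. Let $T$ be a finite $G_l$-module with dual $U=\Hom(T,\Qbar^\times)$. The Poitou--Tate pairing between $\Sha^2(l,T)$ and $\Sha^1(l,U)$ is perfect. By Chebotarev's theorem, $\Sha^1(l,U)$ is inflated from the image of $G_l$ in $\Aut(U)$, and it vanishes if that image is cyclic. Hence
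\begin{equation}\label{eq:sha}
\Sha^2(l,T)=0\quad\text{if $T$ is cyclic of odd order or of order at most $4$.}
\end{equation}
For $N$ a power of $2$, the Grunwald--Wang theorem says that $\Sha^1(l,\mu_N)$ has order at most $2$ and is represented by $(N/2)$-th powers. Dually,
\begin{equation}\label{eq:GW}
|\Sha^2(l,\Z/N)|\leq2,\quad\text{and}\quad\Sha^2(l,\Z/\tfrac N2)\to\Sha^2(l,\Z/N)\text{ is zero.}
\end{equation}

\section{Obstructions}\label{sec:obs}

\subsection{Traces and twists}
The Kummer-theoretic argument in the next lemma is classical. It is applied to Hecke characters in \cite{Roh80} and \cite[\S3]{Yan04}.

\begin{lemma}\label{lem:trace}
Let $\Gamma$ be the frame of a $\xi$-representation over $K$, and let $g\in\Gamma^+$ have nonzero trace in $KM$. Then $\nu(g)^2$ is principal. If the order of $g$ modulo $M^\times$ is a power of $2$, the class of $\nu(g)$ lies in $\Pi_{2n}$.
\end{lemma}

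\begin{proof}
Let $t$ be that order and let $\lambda$ be an eigenvalue of $g$. Then $\lambda^t\in M^\times$ generates $\nu(g)^t$. The trace is $\lambda$ times a sum of $t$-th roots of unity, so $\lambda\in M(\mu_{2nt})$. Suppose that $\tau\in\Gal(M(\mu_{2nt})/M)$ acts on $\mu_{2nt}$ by the exponent $a\in\Z$. The Galois group is abelian and moves $\lambda$ by roots of unity, so it fixes $\tau(\lambda)/\lambda^a$. Thus $\nu(g)^{1-a}$ is principal. The integers $1-a$ have greatest common divisor $2$, which proves the first claim.

If $t$ is a power of $2$, we can take $a=-1$ by \eqref{eq:disjoint}. The generator $\lambda\tau(\lambda)\in M$ of $\nu(g)^2$ is a square in $KM(\mu_{2^\infty})$. By Kummer theory it equals $d\beta^2$ with $d\mid 2n$ and $\beta\in M$. The ideal $\beta^{-1}\nu(g)$ has square $(d)$, so it is a product of ramified primes dividing $2n$.
\end{proof}

Let $\Gamma^+\to Q$ be a surjection onto a finite abelian group, with kernel $\Gamma_1$. Let $W$ be an irreducible finite dimensional representation of $\Gamma^+$ over $\Qbar$, and let $X$ be the group of characters $\chi$ of $Q$ with $W\otimes\chi\simeq W$. For $\chi\in X$ choose an intertwining operator $T_\chi$. The commutators $e_W(\chi,\chi')=[T_\chi,T_{\chi'}]$ are scalars and define an alternating pairing on $X$. Let $R$ be its radical and $N$ its order, and write $[X:R]=s^2$.

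\begin{lemma}\label{lem:twist}
\begin{enumerate}[i)]
\item The restriction $W|_{\Gamma_1}$ is $s$ times a sum of $|R|$ distinct $\Gamma^+$-conjugate irreducible representations. If these have dimension $d$, the sum of the distinct twists of $W$ by characters of $Q$ has dimension $d|Q|/s$.
\item We have $N\mid d_2(Q)$ and $s\mid s_N(Q)$.
\item Twisting $W$ changes neither $X$ nor $e_W$. If $\sigma\in G_\Q$ acts on $\mu_{|Q|}$ by the exponent $a$, then ${}^\sigma W$ has the same group $X$ and the pairing $e_W^{1/a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decomposing $\End_{\Gamma_1}(W)$ under conjugation by $Q$ shows that the $T_\chi$ form a basis of it. Its centre is spanned by those with $\chi\in R$. By Clifford's theorem it is therefore $\M_s(\Qbar)^{|R|}$. There are $|Q|/|X|$ distinct twists, each of dimension $ds|R|$, and i) follows.

The group $X/R$ is symplectic. It is thus the square of an abelian group of order $s$ and exponent $N$, and it is isomorphic to a subquotient of $Q$. This gives ii).

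The same $T_\chi$ serve for every twist of $W$. Applying $\sigma$ to them gives $e_{{}^\sigma W}(\chi^a,\chi'^a)=e_W(\chi,\chi')^a$, which proves iii).
\end{proof}

\subsection{The odd part}

\begin{proposition}\label{prop:oddlower}
Let $V$ be an irreducible $\gamma$-representation of $G_k$ over $\Q$. For some $n\mid d_2(C^\odd)$, it has the structure of a $\gamma$-representation over $K=\Q(\zeta_n)$, of rank divisible by $f_n(C^\odd)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the frame of $V$, and take for $Q$ the quotient $C^\odd$ of $\Gamma^+$. Choose an irreducible $\Gamma$-constituent $\widetilde W$ of $V\otimes_\Q\Qbar$. Its irreducible $\Gamma^+$-constituents $W$ are $\Gamma$-conjugate. Since $\Gamma$ acts on $Q$ by $\pm1$, they all have the same pairing $e_W$. Let $n$ be the order of this pairing, so that $n\mid d_2(Q)$.

By Lemma~\ref{lem:twist} iii), an element of $G_\Q$ that fixes the character of $\widetilde W$ fixes $\zeta_n$. The field of values of this character is isomorphic to the centre of $\End_\Gamma(V)$. Hence $K$ acts on $V$ and commutes with $\Gamma$.

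By Lemma~\ref{lem:trace}, the character of $V\otimes_{KM}\Qbar$ vanishes on $\Gamma^+\smallsetminus\Gamma_1$. So this representation is a sum of full orbits under twisting. Each constituent is a Galois conjugate of one of the $W$, and so its pairing has order $n$. By Lemma~\ref{lem:twist}, each orbit has dimension divisible by $f_n(Q)$.
\end{proof}

\subsection{The $2$-primary part}
We call a $\gamma_2$-representation \emph{primitive} if it is irreducible, it is not induced from a proper open subgroup, and $\Gamma/M^\times$ is a $2$-group. The reduction to such representations follows Roquette's treatment of nilpotent groups \cite{Roq58}. A $2$-group of \emph{maximal class} is a dihedral, semidihedral or generalized quaternion group of order at least $8$.

\begin{proposition}\label{prop:twolower}
Let $V$ be a primitive $\gamma_2$-representation of $G_k$ over $K$, with frame $\Gamma$.
\begin{enumerate}[i)]
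\item The rank of $V$ is a power of $2$. The group $\Gamma_0$ is cyclic or of maximal class, and $|\Gamma_0|\leq4\rk V$.
\item We have $\rk V\geq b_n$.
\item If $M\not\subseteq k$ and $\rk V<b_{n,N}$ for all $N\geq4$, then $\Gamma_0$ is cyclic of order at most $4$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) The dimension of an absolutely irreducible constituent of the $K[\Gamma]$-module $V$ divides $|\Gamma/M^\times|$, and its Schur index divides that dimension. Its character field lies in an extension of $KM$ generated by radicals of $2$-power order. Thus $\dim_KV$ is a power of $2$.

An abelian normal subgroup of $\Gamma$ contained in $\Gamma^+$ generates a field over $KM$. Otherwise the idempotents of the algebra it generates would exhibit $V$ as induced. So every abelian subgroup of $\Gamma_0$ normal in $\Gamma$ is cyclic. A normal subgroup of a finite $2$-group with this property is cyclic or of maximal class \cite[Lemma 1.4]{Ber08}; we apply this inside $\Gamma_0\rtimes(\Gamma/M^\times)$. A group of maximal class has one or three cyclic subgroups of index $2$, so in that case one of them is normal in $\Gamma$. A normal cyclic subgroup $T\neq 1$ of $\Gamma$ inside $\Gamma_0$ generates a field of degree $|T|/2$ over $KM$. This gives the bound on $|\Gamma_0|$.

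\emph{Reduction for} ii) \emph{and} iii). Let $Z\subset(KM)^\times$ be generated by $M^\times$ and the $\sqrt{p^*}$ with $p\mid\gcd(n,D)$. Replace $\Gamma$ by $\Gamma Z$, setting $\nu(\sqrt{p^*})=\fp_p$. This is consistent because $I$ is torsion free, and it can only enlarge $\Gamma_0$. Now $\Gamma^+/Z\Gamma_0=C_{n,2}$. Put $Q=C_{n,4}$ and let $\Gamma_1$ be the kernel of $\Gamma^+\to Q$. If $Q=C_{n,2}$, then $\Gamma_1=Z\Gamma_0$. Otherwise $|C_{n,2}|=2|Q|$ and $\Gamma_1=\langle Z\Gamma_0,u\rangle$, where $\nu(u)=\fp_2$ and so $u^2\in2\Gamma_0$.

Let $V'\subseteq V$ be an irreducible $KM[\Gamma^+]$-submodule; it has the same rank as $V$, or half of it. Then $V'\otimes_{KM}\Qbar$ is a multiple of the sum of the Galois conjugates of one irreducible $W$. It is invariant under twisting by characters of $Q$, by Lemma~\ref{lem:trace}. Let $N$ be the larger of $2$ and the order of $e_W$. By \eqref{eq:disjoint} and Lemma~\ref{lem:twist}, the conjugates of $W$ are equally distributed among $\varphi(N)$ pairings, and
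\[
\rk V=t\,\varphi(N)\,d\,|Q|/s\quad\text{for some integer }t\geq1.
\]
In particular $\varphi(N)f_N(Q)$ divides $\rk V$. If $N\geq4$, we get $\rk V\geq b_{n,N}$. If $\rk V\geq2f_2(Q)$, we get $\rk V\geq b_{n,4}$. So we may assume that
\begin{equation}\label{eq:extreme}
N=2,\qquad t=d=1,\qquad s=s_2(Q),\qquad \rk V=f_2(Q).
\end{equation}
Then $\Gamma_1$ acts on $V\otimes_{KM}\Qbar$ through a single $\Gamma^+$-orbit of characters. It is therefore abelian and generates a field $L$ over $KM$, and $\Gamma_0$ is cyclic. The characters in question are the embeddings of $L$ over $KM$. Hence $L/KM$ is Galois with group $\Gamma^+/Y$, where $Y$ is the centralizer of $L$ in $\Gamma^+$. In particular $\Gamma^+$ induces every automorphism of $\Gamma_0$. An eigenspace of $\Gamma_1$ in $W$ is an irreducible $Y$-module of dimension $s$, on which $[Y,Y]\subseteq\Gamma_0$ acts faithfully by scalars. Thus
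\[
[Y:\Cent(Y)]=s^2.
\]
Suppose that $j\in\Gamma^+$ inverts $\Gamma_0$, and let $y\in Y$. Conjugation by an element of $\Gamma^+$ multiplies $j$ and $y$ by elements of $\Gamma_0$, and these factors cancel in $j^2$ and in $y\cdot jyj^{-1}$. Both elements are therefore central in $\Gamma^+$, and so
\begin{equation}\label{eq:squares}
j^2,\ y^2\in\Cent(\Gamma^+)\Gamma_0\subseteq\Cent(Y).
\end{equation}

ii) If $Q=C_{n,2}$, then $\rk V=b_{n,2}$. Otherwise, no element of $u\Gamma_0$ lies in $KM$, since $\sqrt{\pm2}\notin KM$. So $u$ lies in $\Cent(Y)$ but not in $\Cent(\Gamma^+)\Gamma_0$. Also $L\neq KM$, so we can choose $j\notin Y$ inverting $\Gamma_0$. By \eqref{eq:squares}, $Y$ and $j$ generate an elementary abelian subgroup of order at least $4s^2$ in $\Gamma^+/\Cent(\Gamma^+)\Gamma_0$, which is a quotient of $C_{n,2}$. Hence $s_2(C_{n,2})\geq2s$, and $b_{n,2}\leq|Q|/s=\rk V$.

iii) Suppose that $|\Gamma_0|\geq8$. Then $\sqrt2\in KM(\Gamma_0)$, so $L$ is generated over $KM$ by its group $\mu$ of roots of unity of $2$-power order. The map $\Gamma^+\to\Aut(\mu)$ is onto, factors through $C_{n,2}$ and extends to $\Gamma$. The elements outside $\Gamma^+$ invert $C_{n,2}$, so the abelian group $\Aut(\mu)$ has exponent $2$. Hence $\Gamma_0=\mu=\mu_8$ and $\Gamma^+/Y=(\Z/8)^\times$. Choose $x,j\in\Gamma^+$ acting on $\mu_8$ by $5$ and $-1$, and $w\in\Gamma\smallsetminus\Gamma^+$ acting trivially on it.

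Fix $y\in Y$ and write $gyg^{-1}=\eta(g)y$ for $g\in\Gamma^+$. Then $\eta$ is a $\mu_8$-valued $1$-cocycle of the abelian group $\Gamma^+/\Gamma_0$. From $\eta(xj)=\eta(jx)$ we get
\[
\eta(x)^2=\eta(j)^4,
\]
and in particular $\eta(x)\in\mu_4$. For every $g\in\Gamma^+$ we have $wgw^{-1}\in\Q^\times\Gamma_0\,g^{-1}$. Write $wyw^{-1}\in\Q^\times\zeta y^{-1}$ with $\zeta\in\mu_8$. Conjugating the definition of $\eta(g)$ by $w$ gives $g^{-1}(\zeta y^{-1})g=\eta(g)\zeta y^{-1}$, which says that $g$ fixes $\zeta\eta(g)$. Taking $g=x$ shows that $\zeta\in\mu_4$. Taking $g=j$ then shows that $\eta(j)\in\mu_4$. Thus $\eta(x)^2=1$ and $\eta(x^2)=\eta(x)^6=1$.

This proves that $x^2\in\Cent(Y)$. Together with \eqref{eq:squares}, it shows that the quotient $\Gamma^+/\Cent(Y)$ of $Q$ is elementary abelian of order $4s^2$. This contradicts $s=s_2(Q)$.
\end{proof}

\section{Heisenberg groups and restriction of scalars}\label{sec:con}

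A finite abelian group $X$ contains a subgroup $S\simeq S_0\times S_0$ with $nS=0$ and $|S_0|=s_n(X)$. We will construct representations of rank $|S_0|$ over an extension of degree $[X:S]$. Inducing them gives rank $f_n(X)$. We write $(\alpha,\beta)_e$ for the symbol algebra with generators $x^e=\alpha$, $y^e=\beta$, $xy=\zeta_eyx$.

\subsection{The odd part}

\begin{proposition}\label{prop:oddupper}
There is a $\gamma_\odd$-representation of $G_k$ over $K$ of rank $f_n(C^\odd)$.
\end{proposition}

\begin{proof}
The cocycle $\sigma\mapsto[\fa_\sigma]\in\Cl^\odd/C^\odd$ is trivial on $G_{kM}$, hence is a coboundary on $G_k$. Multiplying $\fa_\sigma$ by a suitable $\sigma(\fb)/\fb$ does not affect \eqref{eq:ideals} or Lemma~\ref{lem:frames}. So we may assume that $[\fa_\sigma]\in C^\odd$ for $\sigma\in G_k$. Take $S\subseteq C^\odd$ as above. The condition $[\fa_\sigma]\in S$ defines an extension $l/k$ of degree $[C^\odd:S]$.

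Write $S=\prod_i(\Z/e_i)^2$ with prime powers $e_i\mid n$. As $|S|$ is odd, each basis element is represented by an ideal $\fb/\bar\fb$ with $\fb^{e_i}$ principal. The $e_i$-th powers of the two representatives in the $i$-th factor thus have generators $\alpha_i,\beta_i$ of norm $1$.

The algebra $(\alpha_i,\beta_i)_{e_i}$ over $M(\zeta_{e_i})$ has an automorphism $w$ of order $2$ which conjugates $M$, fixes $\zeta_{e_i}$ and inverts the generators $x_i,y_i$. Its fixed ring $\cB_i$ is central simple of odd degree $e_i$ over $\Q(\zeta_{e_i})$. All valuations of $\alpha_i$ and $\beta_i$ are divisible by $e_i$. So the symbol algebra, and hence $\cB_i$, splits at all places not dividing $e_i$. Only one prime of $\Q(\zeta_{e_i})$ divides $e_i$, and so $\cB_i$ is split by reciprocity.

It follows that the group $\Gamma$ generated by $M^\times$, $\mu_n$, $w$ and all the $x_i,y_i$ acts semilinearly on $(KM)^{|S_0|}$. It is a frame covering $l$, where $\nu(x_i),\nu(y_i)$ are the chosen representatives and $\nu(w)=\iota$. The kernel $\Gamma_0=\{\pm1\}\times\mu_n$ is central.

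The odd component of the obstruction vanishes over $lM$, by Lemma~\ref{lem:frames} iii) and \eqref{eq:sha}. Hence it vanishes over $l$. The condition $[\fa_\sigma]=1$ defines an extension of $l$ of odd degree. Over it, the subframe $M^\times\rtimes\langle w\rangle$ has a solution by Lemma~\ref{lem:frames} i). So the $2$-primary component vanishes as well.
\end{proof}

\subsection{The $2$-primary part}

\begin{proposition}\label{prop:twoupper}
Suppose that $M\subseteq k$. There is a $\gamma_2$-representation of $G_k$ over $K$ of rank $\min_{N\geq4}b_{n,N}$. If $\gcd(n,D)=1$, there is also one of rank $b_{n,2}$.
\end{proposition}

\begin{proof}
For the first assertion, let $N\geq4$ be the least value attaining the minimum. If $N\geq8$, the inequality $b_{n,N}<b_{n,N/2}$ implies that $C_{n,N}$ contains $(\Z/N)^4$. For the second assertion let $N=2$; by extension of coefficients we may then assume that $n=1$. Put $F=KM(\zeta_N)$. Choose $S\subseteq C_{n,N}$ as above, with $|S_0|=s_N(C_{n,N})$, and let $l/k$ be the corresponding extension. It suffices to find a $\gamma_2$-representation of $G_l$ on $F^{|S_0|}$.

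\emph{The cocycle.} Let $Z\subset F^\times$ be generated by $M^\times$, the $\sqrt{p^*}$ with $p\mid\gcd(n,D)$, and also $1+\zeta_4$ if $N\geq4$ and $D$ is even. Each $z\in Z$ generates the extension of an ideal $\nu(z)$ of $M$. The kernel of $\nu$ lies in $\mu_4$ by \eqref{eq:disjoint}. Represent a basis of $S$ by ideals $\fb_i$, of orders $e_i$ in $S$, and write $\fb_i^{e_i}=\nu(z_i)$. Adjoining to $Z$ commuting symbols with $e_i$-th powers $z_i$ gives an abelian frame that covers $l$. It has a solution, by Lemma~\ref{lem:frames} iii) and \eqref{eq:sha}. Hence, with values in $Z$, the cocycle $c|_{G_l}$ is cohomologous to the inflation of the symmetric cocycle $c_S$ of this extension of $S$ by $Z$.

A bilinear map $\psi\colon S\times S\to\mu_N\simeq\Z/N$ inflates to an unramified class, and so to an element $[\psi]\in\Sha^2(l,\Z/N)$. We claim that some $\psi$ has $[\psi]=0$ and nondegenerate alternation. Let $\chi_1,\chi_2,\dots$ be coordinates on $S$, listed by decreasing order, and put $\psi_0=\sum_i\chi_{2i-1}\otimes\chi_{2i}$. For $N\leq4$ this works, by \eqref{eq:sha}. Suppose that $N\geq8$ and $[\psi_0]\neq0$. By \eqref{eq:GW}, there are two distinct coordinates of order $N$ whose product has nonzero class. At least four coordinates have order $N$, so we can renumber to make $[\chi_1\otimes\chi_3]\neq0$. With the new numbering, both $\psi_0$ and $\psi_0+\chi_1\otimes\chi_3$ have nondegenerate alternation. One of them has trivial class, again by \eqref{eq:GW}.

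The modules of the twisted group algebra $\cB=F^{c_S\psi}[S]$ are now $\gamma_2$-representations of $G_l$. A symplectic basis writes $\cB$ as a tensor product of algebras $(\alpha,\beta)_e$ with $2\mid e\mid N$. Here $\alpha,\beta\in Z$ generate $e$-th powers of ideals of $M$, which we can take prime to $2$. It remains to split these algebras. They split at every place not dividing $2$, so let $v\mid2$.

\emph{Case $N=2$.} Here $F=M$. If $v$ is the only prime above $2$, reciprocity suffices. Otherwise $M_v=\Q_2$. Adding a symmetric form to $\psi$ changes the signs of the elements $\alpha$ at will and keeps $[\psi]=0$. So we may assume that $\alpha\equiv1\pmod4$ at $v$. The algebra then splits at $v$, and at the conjugate prime by reciprocity.

\emph{Case $N\geq4$, $D$ odd.} Here $\alpha,\beta$ lie in the unramified extension $F_0=(KM)_v$ of $\Q_2$. The restriction map $H^2(F_0,\mu_N^{\otimes2})\to H^2(F_v,\mu_N^{\otimes2})$ is dual to the norm map on $\Hom(\mu_N^{\otimes2},\mu_N)$. That norm is multiplication by $\sum_{a\in(\Z/N)^\times}a\equiv0\pmod N$. So the Hilbert symbol of $\alpha$ and $\beta$ over $F_v$ is trivial.

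\emph{Case $N\geq4$, $D$ even.} Let $\Omega$ be the group of $x\in F_v^\times$ such that $x^4$ is an element of norm $1$ in the quadratic extension $M_v/\Q_2$. Since $Z^4\subseteq M^\times$, we can write $\alpha=a^{e/2}\alpha_1$ and $\beta=b^{e/2}\beta_1$, where $a,b\in\Q$ are the norms of the two ideals and $\alpha_1,\beta_1\in\Omega$.

For $x\in\Omega$, the norm of $x$ from $F_v$ to $\Q_2$ is a root of unity and a norm from $\Q_2(\zeta_4)$, so it is $1$. Therefore $x$ has trivial Hilbert symbol with every root of unity, and trivial quadratic symbol with every element of $\Q_2^\times$. The group $\Omega$ is compact of dimension one over $\Q_2$. So it is topologically generated by roots of unity and one element $x$, and $(x,x)=(x,-1)=1$. Thus the symbol vanishes on $\Omega\times\Omega$. Finally, the quadratic symbol of two rational numbers is trivial over $F_v$, which has even degree over $\Q_2$. By bilinearity, $(\alpha,\beta)_e$ splits at $v$.
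\end{proof}

For arbitrary $k$, put
\begin{equation}\label{eq:u}
u_n=\begin{cases}[kM:k]\,b_n&\text{if $\gcd(n,D)=1$, or $b_n=b_{n,N}$ for some $N\geq4$,}\\ 2[kM:k]\,b_n&\text{otherwise.}\end{cases}
\end{equation}
Since $b_{n,4}\leq2b_{n,2}$, induction from $kM$ gives a $\gamma_2$-representation of $G_k$ over $K$ of rank $u_n$.

\section{Descent along extensions of odd degree}\label{sec:descent}

In this section $\xi=\gamma_2$.

\subsection{Kernels of maximal class}

\begin{proposition}\label{prop:maxclass}
Let $\Gamma$ be a frame with $\Gamma_0$ of maximal class, and let $T\subset\Gamma_0$ be cyclic of index $2$ and normal in $\Gamma$. Suppose that $\Gamma$ has a solution modulo $T^2$ over a number field $l$, and a solution over every real completion of $l$. Then it has a solution over $l$.
\end{proposition}

\begin{proof}
The Galois module $\Gamma_0/T^2\simeq(\Z/2)^2$ is the permutation module on its two elements outside $T/T^2$. So $H^1(l,\Gamma_0/T^2)=\Lambda^\times/\Lambda^{\times2}$ for a quadratic \'etale $l$-algebra $\Lambda$, and the map to $H^1(l,\Gamma_0/T)$ is the norm. The conjugacy classes of solutions modulo $T^2$ form a torsor under this group, and likewise locally.

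Each such solution makes $T$ and its dual $U$ into Galois modules. The elements of $\Gamma_0\smallsetminus T$ act on $T$ by one and the same involution $\epsilon\equiv-1\pmod4$. The kernel of $\epsilon-1$ on $U$ is $U[2]$.

We first show that there is a solution at every finite place $v$. The norm map from $\Lambda_v$ is nontrivial modulo squares. So some local solution modulo $T^2$ makes $G_{l_v}$ act nontrivially on $U[4]$. Then $H^0(l_v,U)=U[2]$, and by local duality $H^2(l_v,T)\to H^2(l_v,T/T^2)$ is injective. Hence the reduction modulo $T$ of this solution lifts to $\Gamma$.

Let $\Sigma$ consist of the infinite places, the places above $2$, and those ramified in the given homomorphism $G_l\to\Gamma/M^\times T^2$. Twist this homomorphism by an element $z\in\Lambda^\times$ chosen so that the result $\phi$ lifts to a solution at each place in $\Sigma$. By Dirichlet's theorem for ray classes, we can require that in each field factor of $\Lambda$ the divisor of $z$ outside $\Sigma$ is one prime of degree one. If $\Lambda=l\times l$, we take two different primes. Call the one or two places of $l$ below these primes \emph{auxiliary}. At an auxiliary place, inertia acts on $U$ through $\langle\epsilon\rangle$, nontrivially. At every other place $\phi$ lifts to a solution, by construction or by Lemma~\ref{lem:frames} ii).

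Let $o'\in H^2(l,T^2)$ be the obstruction to lifting $\phi$. Its image $o\in H^2(l,T)$ is the obstruction to lifting $\phi$ modulo $T$, so it suffices to prove that $o=0$. We have $o'_v=0$ unless $v$ is auxiliary. At an auxiliary place $H^0(l_v,U)=U[2]$, which pairs trivially with $T^2$, so $o_v=0$. Thus $o\in\Sha^2(l,T)$.

Let $\alpha$ be a cocycle representing an element of $\Sha^1(l,U)$. It factors through the abelian image $\Delta$ of $G_l$ in $\Aut(U)$. Since it is a coboundary at an auxiliary place, we may assume that $\alpha(\epsilon)=0$. The identity $(\epsilon-1)\alpha(\delta)=(\delta-1)\alpha(\epsilon)$, for $\delta\in\Delta$, shows that $\alpha$ takes values in $U[2]$. So $\alpha\cup o$ is zero as a cochain, when $o$ is represented with values in $T^2$.

Write $\alpha|_{G_{l_v}}=d\beta_v$ with $\beta_v\in U$, and let $\bar\beta_v\in H^0(l_v,U/U[2])$ be the image of $\beta_v$. The cochain formula for the Poitou--Tate pairing \cite[I.4]{Mil06} becomes
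\[
\langle\alpha,o\rangle=\pm\sum_v\mathrm{inv}_v(\bar\beta_v\cup o'_v).
\]
At an auxiliary place $(\epsilon-1)\beta_v=\alpha(\epsilon)=0$, so $\bar\beta_v=0$. Every term therefore vanishes, and $o=0$.
\end{proof}

\begin{corollary}\label{cor:odd}
Let $\Gamma$ be a frame covering $l$, such that $\Gamma/M^\times$ is a $2$-group and $\Gamma_0$ is cyclic or of maximal class. If it has a solution over an extension of $l$ of odd degree, it has one over $l$.
\end{corollary}

\begin{proof}
Restriction to an extension of odd degree is injective on the cohomology of an abelian $2$-group. This settles the cyclic case. In the other case, choose $T$ as in the proof of Proposition~\ref{prop:twolower} i). The same injectivity gives a solution modulo $T^2$, and each real place of $l$ has a real place above it. Now apply Proposition~\ref{prop:maxclass}.
\end{proof}

\subsection{The integers $m_n$}

\begin{proposition}\label{prop:m}
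We have $b_n\mid m_n\mid u_n$. If $k'/k$ is finite and $V$ is a $\gamma_2$-representation of $G_{k'}$ over $K$, then $m_n$ divides $[k':k]\rk V$.
\end{proposition}

\begin{proof}
Suppose first that $V$ is primitive, with frame $\Gamma$, and put $\rho=[k':k]_2\rk V$. This is a power of $2$. Let $l=k'\cap kH_2$, so that $\Gamma$ covers $l$. With $\kappa=[C_k^{(2)}:C_{k'}^{(2)}]$ we have
\[
[l:k]=\kappa\,\frac{[kM:k]}{[k'M:k']},\qquad b_{n,N}(k)\leq\kappa\,b_{n,N}(k').
\]
By Proposition~\ref{prop:twolower} ii),
\begin{equation}\label{eq:chain}
\rho\geq[l:k]\rk V\geq\kappa\rk V\geq b_n(k).
\end{equation}

We claim that if $\rho<u_n$, then $\Gamma$ has a solution over a field $l'$ with $k\subseteq l'\subseteq kH_2$ and $[l':k]\rk V=\rho$. If $[k':l]$ is odd, take $l'=l$ and apply Corollary~\ref{cor:odd}. If $[k':l]$ is even, then $\rho\geq2[l:k]\rk V$. So $u_n=4b_n$ and $\rho=2b_n$, and the last two inequalities in \eqref{eq:chain} are equalities. From \eqref{eq:u} we deduce that $M\not\subseteq k'$, and that $\rk V<b_{n,N}(k')$ for all $N\geq4$. By Proposition~\ref{prop:twolower} iii), $\Gamma_0$ is cyclic of order at most $4$. Then $l'=lM$ works, by Lemma~\ref{lem:frames} iii) and \eqref{eq:sha}. This proves the claim.

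Let $m$ be the least power of $2$ that is the rank of a $\gamma_2$-representation of $G_k$ over $K$. Then $m\mid u_n$. By the claim and induction from $l'$, we have $m\mid\rho$. Also $b_n\mid\rho$, by \eqref{eq:chain}.

Now let $V$ be arbitrary. After an extension of odd degree, given by a Sylow subgroup, $\Gamma/M^\times$ is a $2$-group. Then $V$ is a direct sum of representations induced from primitive representations $V_i$ over fields $k_i$. Thus
\begin{equation}\label{eq:sum}
(\text{an odd integer})\cdot[k':k]\rk V=\sum_i[k_i:k]\rk V_i.
\end{equation}
Hence $m$ and $b_n$ both divide $[k':k]\rk V$. Taking $k'=k$ and $V$ of least rank gives $m=m_n$ and $b_n\mid m_n$.
\end{proof}

\begin{proposition}\label{prop:effective}
The integer $m_n$ is effectively computable.
\end{proposition}

\begin{proof}
Consider the pairs $(l,\Gamma)$ with $k\subseteq l\subseteq kH_2$, where $\Gamma$ is a frame covering $l$, the group $\Gamma/M^\times$ is a $2$-group, and $\Gamma_0$ is cyclic or of maximal class with $|\Gamma_0|\leq4u_n$. Let $r(\Gamma)$ be the least dimension of a nonzero $KM$-vector space on which $\Gamma$ acts semilinearly, with $M^\times$ acting by scalars. Then
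\[
m_n=\min\bigl(\{u_n\}\cup\{[l:k]\,r(\Gamma):\Gamma\text{ has a solution over }l\}\bigr).
\]
Indeed, every number on the right is a rank. Conversely, take $k'=k$ and $\rk V=m_n$ in \eqref{eq:sum}. Some term has $2$-part exactly $m_n$, and if $m_n<u_n$ the claim in the previous proof applies to it.

The pairs $(l,\Gamma)$ can be listed. Fix representatives in $J$ of the finite group $\nu(\Gamma)/\nu(M^\times)$ and lift them to $\Gamma$. The frame is determined by their action on $\Gamma_0$ and by a factor set, whose values lie in prescribed cosets of $\Gamma_0$ in $M^\times\Gamma_0$. This leaves finitely many possibilities. The number $r(\Gamma)$ is read off from the Wedderburn decomposition and the local invariants of an explicit finite dimensional semisimple $K$-algebra.

Finally, solvability can be decided. For cyclic $\Gamma_0$ it is the vanishing of an explicit class in $H^2(l,\Gamma_0)$. For $\Gamma_0$ of maximal class it is, by Proposition~\ref{prop:maxclass}, the vanishing of a class in $H^2(l,\Gamma_0/T^2)$ together with a finite check at the real places. To test such a class, one computes its finitely many possibly nonzero localizations. If they vanish, one computes its Poitou--Tate pairing with $\Sha^1$ of the dual module, which lies in the cohomology of an explicit finite group.
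\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsubsection*{Proof of Theorem~\ref{thm:main}}
Let $n\mid d_2(C^\odd)$. Tensor the representation of Proposition~\ref{prop:oddupper} with a $\gamma_2$-representation of rank $m_n$, and restrict the coefficients to $\Q$. The result has rank $g_n$, so $g_n\in\cS(k,M)$ by Proposition~\ref{prop:dictionary}.

Conversely, let $V$ be an irreducible $\gamma$-representation over $\Q$, and take $n$ as in Proposition~\ref{prop:oddlower}. The rank of $V$ over $K$ is divisible by the odd number $f_n(C^\odd)$. The class $\gamma_\odd$ dies over an extension of odd degree, and there $V$ is a $\gamma_2$-representation. By Proposition~\ref{prop:m}, the power of two $m_n$ also divides the rank of $V$ over $K$. Hence $g_n$ divides its rank over $\Q$. By semisimplicity the $g_n$ generate $\cS(k,M)$. The assertions on $m_n$ are Propositions~\ref{prop:m} and~\ref{prop:effective}.\qed

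\subsubsection*{Proof of Theorem~\ref{thm:Q}}
Let $\xi=\gamma_2$. The condition $[\fa_\sigma]=1$ defines a field of degree $|\Cl^{(2)}|$. Over it the frame $M^\times\rtimes\Gal(M/\Q)$ has a solution, by Lemma~\ref{lem:frames} i). Inducing the resulting representation of rank one shows that $m_n$ divides $|\Cl^{(2)}|$. If this group is cyclic, then $b_1=|\Cl^{(2)}|$. This proves i).

Now suppose that $\Cl^{(2)}\simeq(\Z/2)^2$. Then $b_1=2$, so $m_1\in\{2,4\}$. The discriminant is a product of three prime discriminants, and $H_2$ is the genus field. For a squarefree divisor $a$ of $D$, of either sign, let $[a]\in\Cl^{(2)}=\Gal(H_2/M)$ be the class of the ideal of norm $|a|$. Every class has this form, and $[a]=1$ only if $|a|$ or $|aD|$ is a square. For $[a]\neq1$, let $\Q(\sqrt{\delta_a})$ be the real quadratic subfield of $H_2$ fixed by $[a]$. We write $(a,b)$ for a quaternion algebra over $\Q$, or for its Brauer class. Recall that a biquadratic extension $l(\sqrt y,\sqrt{y'})$ embeds in a $\mathrm D_4$-extension of $l$ which is cyclic over $l(\sqrt{yy'})$ if and only if $(y,y')$ splits over $l$ \cite[\S0.4]{Led01}.

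\smallskip\emph{Step 1: frames with $\Gamma_0=\{\pm1\}$.}
Suppose that $[a],[b]$ generate $\Cl^{(2)}$ and that $(a,b)=1$. Choose anticommuting $x,y\in\M_2(\Q)$ with $x^2=a$ and $y^2=b$, and let $w$ be complex conjugation on $M^2$. Then $\Gamma=\langle M^\times,x,y,w\rangle$ is a frame, where $\nu(x),\nu(y)$ are the ideals of norms $|a|,|b|$ and $\nu(w)=\iota$. We have $\Gamma/M^\times=\Gal(H_2/\Q)$.

Let $\chi_z\colon G_\Q\to\{0,1\}$ be the character of $\Q(\sqrt z)$. The map $\sigma\mapsto x^{\chi_{\delta_b}(\sigma)}y^{\chi_{\delta_a}(\sigma)}w^{\chi_D(\sigma)}$ lifts $\mathrm{art}$. Its cocycle has Brauer class
\[
(\delta_b,a)(\delta_a,b)(\delta_a,\delta_b)=(a,b)(a\delta_a,b\delta_b).
\]
(Compare Quer's formula for the sign component of a $\Q$-curve \cite{Que00}.) By Lemma~\ref{lem:frames} i), this construction yields a representation of rank $2$ exactly when
\begin{equation}\label{eq:criterion}
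(a,b)=(a\delta_a,b\delta_b)=1.
\end{equation}

We go through the possible shapes of $D$, with $p,q,r$ denoting primes. The class of a ramified prime is nontrivial, so that prime cannot split in the quadratic fields of both of the other prime discriminants. Quadratic reciprocity leaves the following cases.
\begin{enumerate}[(A)]
\item $D=-4pq$ with $p\equiv q\equiv3\pmod4$, named so that $p$ splits in $\Q(\sqrt{-q})$. Then $\delta_p=p$.
\item The three prime discriminants are negative and different from $-4$. Their primes can be named so that $p$, $q$, $r$ split in $\Q(\sqrt{-q})$, $\Q(\sqrt{-r})$, $\Q(\sqrt{-p})$, respectively. Then $\delta_p=pr$ and $\delta_q=pq$.
\item The fields of the prime discriminants are $\Q(\sqrt p)$, $\Q(\sqrt q)$, $\Q(\sqrt{-r})$. Call two of the primes \emph{linked} if one splits in the field of the other. This relation is symmetric, and at most one pair is linked. If none is, then $\delta_p=p$ and $\delta_q=q$. If $p,q$ are linked, then $\delta_p=q$ and $\delta_q=p$. If $p,r$ are linked, then $\delta_p=pq$ and $\delta_r=p$.
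\item $D=-4pq$ with $p\equiv q\equiv1\pmod4$.
\end{enumerate}
The next table gives solutions of \eqref{eq:criterion}, with the last column taken modulo squares. Each symbol has a positive entry. So by the product formula it suffices to check it at the odd primes dividing $D$, where it is trivial by the stated splitting conditions.
\[
\begin{array}{l|l|l}
\text{Case}&a,\ b&a\delta_a,\ b\delta_b\\\hline
\text{(A)}&p,\ \bigl(\tfrac2p\bigr)\cdot2&1,\ b\delta_b\\
\text{(B)}&p,\ -q&r,\ -p\\
\text{(C), no linked pair}&qr,\ -pr&pqr,\ -pqr\\
\text{(C), $p,q$ linked}&p,\ q&pq,\ pq\\
\text{(C), $p,r$ linked, $p=2$}&qr,\ -2q&2r,\ -q
\end{array}
\]
Step 2 treats (C) with $p,r$ linked and $q=2$. The cases then left are (D), and (C) with $p,r$ linked and $p,q$ odd. These are exactly the discriminants \eqref{eq:bad}.

\smallskip\emph{Step 2: a dihedral construction.}
Let $D=-8pr$ with $p\equiv5\pmod 8$, $r\equiv3\pmod8$ and $(\frac pr)=1$. The algebras $(-1,-p)$ and $(D,-r)$ are both ramified exactly at $2$ and $\infty$, so their tensor product is $\M_4(\Q)$. Hence $V=M^2$ carries linear operators $i,j$, and a conjugate-linear operator $w$ commuting with them, such that
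\[
i^2=-1,\qquad j^2=-p,\qquad ij=-ji,\qquad w^2=-r.
\]
The group $\Gamma=\langle M^\times,1+i,j,w\rangle$ is a frame, with $\nu(1+i)=\fp_2$, $\nu(j)=\fp_p$ and $\nu(w)=(\fp_r,\iota)$. We have $\Gamma_0=\langle i\rangle$ and $\Gamma/M^\times=\mathrm D_4\times\langle w\rangle$, where $1+i$ has order $4$.

The image of $w$ in $\Gal(H_2/\Q)$ has fixed field $\Q(\sqrt p,\sqrt{-r})$, and $[2]$ negates both square roots. Since $(p,-r)=1$, this field lies in a $\mathrm D_4$-extension of $\Q$ which is cyclic over $\Q(\sqrt{-pr})$. So $\mathrm{art}$ lifts to a homomorphism $\phi\colon G_\Q\to\Gamma/M^\times$.

The Brauer class attached to $\phi$ is that of the quaternion algebra $\cB_\phi$ of invariants in $\End_M(V)\otimes_M\Qbar$, where $\sigma$ acts by $\mathrm{Ad}\,\phi(\sigma)\otimes\sigma$. This algebra contains $i\otimes\sqrt{-pr}$. Hence $\cB_\phi=(pr,z)$, where $z\in\Q^\times$ is the square of an invariant $y$ anticommuting with $i$. Put $\phi'=i^{\chi_z}\phi$. It is again a homomorphism lifting $\mathrm{art}$, because $i$ is central of order $2$ modulo $M^\times$. Its invariants are generated by $i\otimes\sqrt{-pr}$ and $y\sqrt z$. So $\cB_{\phi'}=(pr,z^2)$ is split, and Lemma~\ref{lem:frames} i) gives $m_1=2$.

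\smallskip\emph{Step 3: the discriminants \eqref{eq:bad}.}
In case (D) put $r=2$. There $[p]\neq1$ forces $(\frac pq)=-1$, and $[2]\notin\{1,[p]\}$ forces exactly one of $p,q$, say $p$, to be $1$ modulo $8$. In all remaining cases we thus have
\[
\Bigl(\frac rp\Bigr)=1,\qquad\Bigl(\frac rq\Bigr)=\Bigl(\frac pq\Bigr)=-1,\qquad\delta_p=pq,\qquad\delta_r=p.
\]
Suppose that there is a $\gamma_2$-representation $V$ of rank $2$. Restrict it to a real field $k'$ of odd degree, given by a Sylow $2$-subgroup containing the image of $\iota$. Its frame $\Gamma$ then contains $w=\varrho(\iota)$, with $w^2=1$ and $\nu(w)=\iota$. The group $\Gamma^+/M^\times$ is a $2$-subgroup of $\mathrm{PGL}_2(M)$ mapping onto $(\Z/2)^2$. As $\sqrt2\notin M$, it is $(\Z/2)^2$ or $\mathrm D_4$. Note that $\Br(\Q)[2]$ injects into $\Br(k')$.

In the first case $\Gamma_0=\{\pm1\}$. Lifts of $\fp_p$ and $\fp_r$ to $\Gamma$ anticommute. After multiplying them by $\sqrt D$ if necessary, they commute with $w$. So $\Gamma$ is as in Step 1, and \eqref{eq:criterion} holds with $a\in\{\pm p,\pm pD\}$ and $b\in\{\pm r,\pm rD\}$ modulo squares. Triviality of $(a,b)$ at $p$ and $q$ leaves only $a=\pm p$, $b=\pm r$. But then $(a\delta_a,b\delta_b)=(\pm q,\pm pr)$ is ramified at $p$, a contradiction.

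In the second case, scale an element of projective order $4$ to have trace $2$. It is then $1+i$ with $i^2=-1$, and $\Gamma_0=\langle i\rangle$. Since $\nu(1+i)^2=(2)$, we have $r=2$. Take $j$ with $\nu(j)=\fp_p$. It is a reflection in $\mathrm D_4$, so $j^2=\pm p$ and $ji=-ij$.

Conjugation by $w$ sends $i$ to $\pm i$ and $j$ into $j\langle i\rangle$. Each of these eight automorphisms is induced by some $y\in\langle1+i,j\rangle$. So for a suitable $y$ the element $w'=y^{-1}w$ commutes with $i$ and $j$. Its square is a rational number $e$, equal up to sign to the norm of $\nu(y)^{-1}$, and
\[
\M_4(\Q)=\End_\Q(V)\simeq(-1,\pm p)\otimes(D,e).
\]
Thus $(D,e)$ splits at $p$ and $q$. This says that the genus characters at $p$ and $q$ are trivial on $\nu(y)$, so $\nu(y)$ is principal and $w'$ maps to $\iota\in\Gal(H_2/\Q)$. The quotient of $\Gamma/M^\times$ by $\langle w'\rangle$ therefore defines a $\mathrm D_4$-extension of $k'$ which contains $k'(\sqrt p,\sqrt q)$ and is cyclic over $k'(\sqrt{\delta_2})=k'(\sqrt p)$. This requires $(q,pq)=1$, which fails at $p$. Hence $m_1=4$.\qed

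\begin{remark}\label{rem:error}
Step 2 applies to $D=-312$ with $(p,r)=(13,3)$, and to $D=-760$ with $(p,r)=(5,19)$. The endomorphism field of each resulting surface has Galois group $\mathrm D_4$ over $M$. In \cite{FG20} this case is excluded by means of Theorem 2.27 (in the numbering of the arXiv version). The proof of that theorem replaces $\varrho_V(t)^{-1}$ by $\varrho_V(t^{-1})c(\bar\tau,\bar\tau)$, whereas the correct factor is $c(\bar\tau,\bar\tau)^{-1}$. With the correct factor, $c(\bar\tau,\bar\tau)$ cancels and no condition on it results. The computations with Gross $\Q$-curves in \cite[\S3]{FG20} are unaffected, and the $18$ fields found there are those with $h=4$ covered by our table.
\end{remark}

\subsubsection*{Proof of Corollary~\ref{cor:algebras}}
All elliptic curves over $\Qbar$ with CM by $M_j$ are isogenous. So the corresponding isotypic component of $A_\Qbar$ is Galois stable, and its dimension lies in $\cS(k,M_j)$. Conversely, each listed algebra is realized by a product, since there are infinitely many geometric isogeny classes of elliptic curves over $\Q$ without CM.

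For the bound, note that $f_n(X)^2\geq|X|$. The kernel of $C^{(2)}\to C_{n,N}$ has order at most $\varphi(n)\varphi(N)$, since each prime involved contributes at most a factor $2$. Hence $g_n^2\geq|C|\geq h/[k:\Q]$. The fields of bounded class number can be effectively listed \cite{Gol76,GZ86}, and Theorem~\ref{thm:main} applies to each.\qed

\subsubsection*{Proof of Corollary~\ref{cor:surfaces}}
By \cite{Wat04}, there are $9$, $18$ and $16$ fields of class number $1$, $2$ and $3$, and $24$ fields with class group $(\Z/2)^2$. Among the latter, the discriminants with two prime factors congruent to $1$ modulo $4$ are
\[
-195,\ -340,\ -435,\ -520,\ -555,\ -595,\ -715,\ -795,\ -1435.
\]
Condition \eqref{eq:bad} holds exactly for $-195$, $-340$, $-555$ and $-715$. The first two assertions now follow from Theorems~\ref{thm:main} and~\ref{thm:Q}.

With Theorem~\ref{thm:FG18}, we see that $\cS(\Q,M)$ contains $1$, $2$, $3$ for exactly $9$, $47$, $25$ fields, respectively. For $g=2$, Corollary~\ref{cor:algebras} gives $48+(1+9+36)=94$ algebras. For $g=3$ it gives $26+(48\cdot10-9)+(1+9+36+84)=627$.\qed

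\subsubsection*{An open problem}
Outside the cases treated above, we know $m_n/b_n$ only through the procedure of Proposition~\ref{prop:effective}.

\begin{question}
For $k=\Q$ and an arbitrary $2$-class group, can the choice between $m_1=b_1$ and $m_1=2b_1$ be expressed by a criterion as short as \eqref{eq:bad}?
\end{question}

\end{document}
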